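\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\bF}{\mathbf F}
\newcommand{\bN}{\mathbf N}
\newcommand{\cN}{\mathcal N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\aaa}{\mathbb A}
\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\git}{/\!\!/}
\newcommand{\inv}{^{-1}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
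\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[ADHM data for $\SO(3)$ and the symplectic form]{ADHM data for $\SO(3)$-instantons and the rank of the symplectic form}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\mu$ be the moment map defining the ADHM data of $\SO(3,\rr)$-instantons on a symplectic vector space $V$ of dimension $k$.
J.~Choy proved that $\mu\inv(0)$ is a non-reduced complete intersection with $\lfloor \frac k4\rfloor+1$ irreducible components, and he determined the components of $\mu\inv(0)\git\Sp(V)$ up to birational equivalence of schemes.

We give a short, self-contained proof of the whole theorem.
An induction on $k$ shows that the ambient symplectic form has rank at most $k$ on every subvariety of $\mu\inv(0)$.
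This bound gives the dimension at once, and its equality case leads to the components.
No classification of Jordan types or of stabilizers is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents


\section{Introduction}
\label{sec: intro}

For a compact classical group $K$, Donaldson \cite{Do} described the framed $K$-instantons on $S^4$ in terms of the zero fibre of a moment map $\mu$ on a vector space of matrices.
Nekrasov and Shadchin \cite{NS} built a K-theoretic partition function on this description.
Their formula computes the Hilbert series of the GIT quotient of $\mu\inv(0)$ as soon as $\mu\inv(0)$ is a complete intersection.
Choy established this property for the symplectic groups in \cite{Choy1}, for $\SO(N,\rr)$ with $N\ge4$ in \cite{Choy2}, and for $\SO(3,\rr)$ in \cite{Choy3}.

The group $\SO(3,\rr)$ is the borderline case.
The property fails for $N=2$, and for $N=3$ the zero fibre has non-reduced components which contain no instanton.
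The purpose of this paper is to give a simpler proof in this case.


\subsection{Main result}
\label{subsec: main result}

Let $V$ be a symplectic vector space of dimension $k$, and let $W=\cc^3$ carry the standard orthogonal form.
For $i\in\Hom(W,V)$, define $i^*\in\Hom(V,W)$ by $(iw,v)_V=(w,i^*v)_W$.
Let $\fp(V)$ be the space of self-adjoint endomorphisms of $V$.
We put
	$$
	\begin{aligned}
	&\bN:=\fp(V)^{\oplus2}\oplus\Hom(W,V),
	\\
	&\mu\colon\bN\to\fsp(V),\quad (B_1,B_2,i)\mapsto[B_1,B_2]+ii^*.
	\end{aligned}
	$$
The points of the scheme $\mu\inv(0)$ are called \textit{$\SO(3)$-data}, or simply data.
We write $S^n$ for the $n^{\mathrm{th}}$ symmetric product and set $\bF:=\Spec\cc[x,y,z]/(x,y,z)^2$.

\begin{thm}[{Choy \cite[Theorem 1.1]{Choy3}}]\label{th: main}
Let $k\in2\zz_{\ge1}$.

$(1)$
The scheme $\mu\inv(0)$ is a complete intersection and is not reduced.
It has $\lfloor\frac k4\rfloor+1$ irreducible components, all of dimension $\frac{k^2+3k}2$.

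$(2)$
The scheme $\mu\inv(0)\git\Sp(V)$ is not reduced.
It has $\lfloor\frac k4\rfloor+1$ irreducible components, all of dimension $k$.
They are indexed by the integers $k'\ge0$ in $k-4\zz_{\ge0}$, and the component with index $k'$ is birational to
	$$
	S^{\frac{k-k'}4}\aaa^4\times S^{\frac{k'}2}(\aaa^2\times\bF).
	$$
\end{thm}

Birationality takes the nilpotents into account.
It means that an open subscheme of $\mu\inv(0)\git\Sp(V)$, contained and dense in the given component, is isomorphic to a dense open subscheme of the product.


\subsection{Flatness of moment map}
\label{subsec: intro flatness}

The only earlier proof of Theorem \ref{th: main} known to us is the one in \cite{Choy3}.
It bounds $\dim\mu\inv(0)$ by stratifying according to the Jordan type of $B_1$.
This requires the centralizers of the Jordan blocks, which are truncated current algebras $\fsl_2[z]/(z^{d+1})$, then the orbits and stabilizers in their vector representations, and then the zero fibres of the moment maps of those stabilizers.

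We replace all of this by one inequality.
If the symplectic form $\omega$ of $\bN$ has generic rank $r$ on an irreducible subvariety $Z$, then $2\dim Z\le\dim\bN+r$.
The expected dimension of $\mu\inv(0)$ is exactly $\frac12(\dim\bN+k)$, so it is enough to show $r\le k$ for $Z\subset\mu\inv(0)$.
Along the regular (that is, stable and costable) data this is ordinary symplectic reduction.
At any other datum, $B_1$ and $B_2$ have a common eigenline $L\subset\Ker i^*$.
Passing to $L^\perp/L$ lowers $k$ by $2$ and the rank by at most $2$, and induction finishes the proof.

Bounding dimensions by isotropy is a well-known idea.
It is used by Lusztig \cite{Lu} for nilpotent quiver representations; see also Timashev--Zhgoon \cite[Proposition 5]{TZ} for null cones of Hamiltonian actions.
The inequality above is linear algebra, and is recorded for instance by Aizenbud--Gourevitch \cite[Lemma 2.0.5]{AG}.
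For quivers with general linear gauge groups, Crawley-Boevey \cite[\S6]{CB} obtains related bounds over the strata of the quotient by counting extensions.
Our induction step mirrors the Uhlenbeck-type stratification in \cite[Theorem 2.6]{Choy1}, which we do not otherwise use.


\subsection{Irreducible components}
\label{subsec: intro components}

As in \cite{Choy3}, we use the standard factorization property (cf.\ \cite{BFG}, \cite[Lemma 2.7]{Choy2}) to reduce to the components on which $B_1$ has a single eigenvalue.
In \cite{Choy3} these are found from a refinement of the current algebra estimate together with the explicit study of the case $k=4$ in \cite[\S8]{Choy1}.
The fat point $\bF$ is found there from a Koszul resolution and Weyl's integration formula.

Here the rank bound shows that, for $k\ge4$, such a component is generically regular.
A quadratic Hamiltonian vanishes on it, and this forces a regular datum to be determined, up to translation and $\Sp(V)$, by the single matrix $i^*i\in\fo(3)$.
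Hence $k-2\le3$.
The same argument identifies the quotient for $k=4$.
The fat point comes from one $3\times3$ determinant.

No result of \cite{Choy1,Choy2,Choy3} is assumed, and a proof of the factorization property is included.
Besides basic facts on dimension and on affine quotients, we use generic smoothness, the first fundamental theorem for $\SL_2$, Zariski's main theorem, and the fact that an \'etale monomorphism is an open immersion.


\subsection{Contents}

In \S\ref{sec: flatness} we prove the rank bound and deduce that $\mu\inv(0)$ is a complete intersection.
In \S\ref{sec: components} we determine the irreducible components and complete the proof of Theorem \ref{th: main}.


\section{The symplectic form on $\SO(3)$-data and the flatness}
\label{sec: flatness}

We fix notation in \S\ref{subsec: moment map}, bound the rank of the symplectic form in \S\ref{subsec: rank}, and deduce the flatness of $\mu$ in \S\ref{subsec: flatness}.

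Throughout, schemes are of finite type over $\cc$, varieties are reduced, and points are closed unless stated otherwise.
We omit the subscripts of the bilinear forms.


\subsection{The moment map and regular data}
\label{subsec: moment map}

Let $G:=\Sp(V)$ and $\fg:=\fsp(V)$.
We write
	$$
	X_k:=\mu\inv(0),\qquad \pi\colon X_k\to M_k:=X_k\git G.
	$$
Since $\dim\bN=k^2+2k$ and $\dim G=\frac{k(k+1)}2$, the expected dimension of $X_k$ is
	\begin{equation}\label{eq: dk}
	d_k:=\dim\bN-\dim G=\dim G+k=\frac{\dim\bN+k}2=\frac{k^2+3k}2.
	\end{equation}

Let $v_1,v_2,v_3\in V$ be the images under $i$ of the standard basis of $W$.
Then $ii^*=\sum_av_a(v_a,\cdot)$, and for $A\in\End(V)$ the matrix $i^*Ai$ has entries $(v_a,Av_b)$.
In particular $i^*i\in\fo(3)$.

The trace form is nondegenerate on both summands of $\End(V)=\fg\oplus\fp(V)$, as they are orthogonal to each other.
Thus
	$$
	\omega(x,x'):=\tr(B_1B_2'-B_2B_1')-2\sum_a(v_a,v_a')
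	$$
is a $G$-invariant symplectic form on $\bN$.
For $\xi\in\fg$, differentiating $\tr(\xi\mu(x))=\tr(\xi[B_1,B_2])+\sum_a(v_a,\xi v_a)$ gives $\tr(\xi\,d\mu_x(x'))=\omega(\xi.x,x')$.
Therefore the Zariski tangent space at any $x\in X_k$ satisfies
	\begin{equation}\label{eq: tangent}
	\fg.x\subset T_xX_k=(\fg.x)^\perp,
	\end{equation}
and $d\mu_x$ is surjective if $x$ has trivial stabilizer.

A datum is \textit{regular} if $V$ is spanned by the vectors $uv_a$, where $u$ runs over the words in $B_1,B_2$, including the empty word.
A regular datum has trivial stabilizer, so the regular locus $X_k^\reg$ is smooth.
A datum is regular precisely when some $k$ of the vectors $uv_a$ have nonzero Gram determinant.
These determinants are $G$-invariant.
So $X_k^\reg$ is a \textit{saturated} open subset, i.e., the preimage of an open subset of $M_k$.

Besides $G$, the following groups act on $X_k$:
\begin{itemize}
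\item $\aaa^2$, by adding scalars to $B_1,B_2$ (translations);
\item $\SL_2$, by linear substitutions in the pair $(B_1,B_2)$;
\item $\SO(3)$, through $W$, and $\cc^*$, by dilating $\bN$.
\end{itemize}
They preserve regularity.
All these groups are connected, so they preserve each irreducible component of $X_k$.

We call $x\in\bN$ \textit{centred} if $\tr B_1=\tr B_2=0$, and denote the centred locus of a subset $Z$ by $Z^c$.
For $k>0$, translation gives an orthogonal decomposition into symplectic subspaces
	\begin{equation}\label{eq: centre}
	\bN=\aaa^2\oplus\bN^c.
	\end{equation}


\subsection{The rank bound}
\label{subsec: rank}

\begin{defn}
A \textit{family} in $X_k$ is a morphism $x\colon S\to X_k$ from a smooth irreducible variety.
Its \textit{rank} is the generic rank of the $2$-form $x^*\omega$.
An irreducible subvariety of $X_k$ is regarded as a family through its smooth locus.
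\end{defn}

By generic smoothness, the rank is unchanged by a \textit{dominant base change}, i.e., by composing with a dominant morphism $S'\to S$ of smooth irreducible varieties.

\begin{lem}\label{lem: reduction}
Let $x=(B_1,B_2,i)$ be a family in $X_k$ without regular members.
After a dominant base change, there are a family $\bar x=(\bar B_1,\bar B_2,\bar\imath)$ in $X_{k-2}$ and regular functions $b_1,b_2$ on the base such that
	$$
	\begin{aligned}
	x^*\omega&=\bar x^*\omega+2\,db_1\wedge db_2,
	\\
	\det(t-B_j)&=(t-b_j)^2\det(t-\bar B_j)\qquad(j=1,2).
	\end{aligned}
	$$
\end{lem}

\begin{proof}
For a non-regular datum, the orthogonal complement of the span of the $uv_a$ is a nonzero $B_1,B_2$-invariant subspace of $\Ker i^*$.
Since $[B_1,B_2]=-ii^*$, the two operators commute on this subspace and have a common eigenvector in it.
Fix a line $L\subset V$.
As $G$ is transitive on lines, every non-regular datum is $G$-conjugate to a point of the linear subspace
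	$$
	\bN_L:=\{(B_1,B_2,i)\in\bN\mid B_1L\subset L,\ B_2L\subset L,\ i(W)\subset L^\perp\}.
	$$
Hence some irreducible component of $\{(s,g)\in S\times G\mid g.x(s)\in\bN_L\}$ dominates $S$.
Replacing $S$ by the smooth locus of this component, we obtain a morphism $g\colon S\to G$ such that $g.x$ takes values in $\bN_L$.

For a tangent vector $\tau$ of $S$ we have $d(g.x)(\tau)=g.(dx(\tau)+\xi.x)$, where $\xi=g\inv dg(\tau)\in\fg$.
By \eqref{eq: tangent}, it follows that $(g.x)^*\omega=x^*\omega$.
So we may assume that $x$ itself takes values in $\bN_L$.

For a point of $\bN_L$, the self-adjoint operator $B_j$ preserves the flag $L\subset L^\perp\subset V$, and acts on $L$ and on $V/L^\perp$ by one and the same scalar $b_j$.
Let $\bar B_j$ be the induced operator on the symplectic space $L^\perp/L$, and let $\bar\imath$ be $i$ modulo $L$.
The equation $\mu=0$ passes to $L^\perp/L$, which defines $\bar x$.
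The formula for $\det(t-B_j)$ is clear.
Finally $\bar x,b_1,b_2$ depend linearly on $x\in\bN_L$, and taking traces of block triangular matrices gives
	$$
	\omega(x,x')=\omega(\bar x,\bar x')+2(b_1b_2'-b_2b_1')\qquad(x,x'\in\bN_L).
	$$
This is the formula for $x^*\omega$.
\end{proof}

\begin{prop}\label{prop: rank}
Every family in $X_k$ has rank at most $k$.
If $k>0$, every family of centred data in $X_k$ has rank at most $k-2$.
\end{prop}

\begin{proof}
We prove the first claim by induction, the case $k=0$ being trivial.
At a regular datum $x$, the restriction of $\omega$ to $T_xX_k=(\fg.x)^\perp$ has radical $\fg.x$, so its rank is $\dim\bN-2\dim G=k$.
This settles the families whose generic member is regular.
Any other family has no regular member, and its rank is at most $(k-2)+2$ by Lemma \ref{lem: reduction} and induction.

The translates of a centred family over $S$ form a family over $\aaa^2\times S$, whose rank is larger by $2$ because of \eqref{eq: centre}.
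This gives the second claim.
\end{proof}


\subsection{Flatness}
\label{subsec: flatness}

\begin{cor}\label{cor: flat}
Every irreducible component of $X_k$ has dimension $d_k$ and rank $k$.
In particular $X_k$ is a complete intersection.
\end{cor}

\begin{proof}
Let $Z$ be an irreducible component with its reduced structure, $r$ its rank, and $T$ its tangent space at a general point.
Then
	$$
	\dim T-r=\dim(T\cap T^\perp)\le\dim\bN-\dim T.
	$$
Since $X_k$ is cut out by $\dim G$ equations, we get
	$$
	2d_k\le2\dim Z\le\dim\bN+r\le\dim\bN+k=2d_k
	$$
from Proposition \ref{prop: rank} and \eqref{eq: dk}.
So equality holds throughout.
\end{proof}

Thus the coordinates of $\mu$ form a homogeneous regular sequence, which is equivalent to the flatness of $\mu$.

\begin{rk}
The same argument applies when $\dim W=N\ge3$.
Then $\dim\bN-2\dim G=(N-2)k$.
By induction all families have rank at most $(N-2)k$, and those without regular members have rank at most $(N-2)(k-2)+2$.
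So $\mu\inv(0)$ is a complete intersection whose non-regular locus has codimension at least $N-3$.
By Serre's criteria it is reduced for $N\ge4$ and normal for $N\ge5$.
This recovers the corresponding assertions of \cite[Theorem 1.1]{Choy2}.
\end{rk}


\section{Irreducible components: the proof of Theorem \ref{th: main}}
\label{sec: components}

From now on $k\ge2$.
Let $\cN\subset\fo(3)$ be the set of nonzero nilpotent elements.
It is a quadric cone with the vertex removed, hence a smooth rational surface, and it is a single $\SO(3)$-orbit.
We shall deduce Theorem \ref{th: main} from the following statement.

\begin{thm}\label{th: main 2}
There are nonempty irreducible open subsets $U_\eta\subset X_k$, indexed by the partitions $\eta=(4^{n_1},2^{n_2})$ of $k$, with the following properties.

$(1)$
The union of the $U_\eta$ is dense in $X_k$, and their images $\pi(U_\eta)$ are pairwise disjoint.

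$(2)$
Each $\pi(U_\eta)$ is open in $M_k$.
As an open subscheme, it is isomorphic to a dense open subscheme of $S^{n_1}(\aaa^2\times\cN)\times S^{n_2}(\aaa^2\times\bF)$.
\end{thm}

We call a datum \textit{punctual} if $B_1$ has only one eigenvalue.
This is a closed condition.
An irreducible component of $X_k$ is called punctual if all of its points are.

The punctual components are found in \S\S\ref{subsec: k2}--\ref{subsec: punctual}.
The factorization property is proved in \S\ref{subsec: factorization}.
These are combined in \S\ref{subsec: proof 2} to prove Theorem \ref{th: main 2}, and Theorem \ref{th: main} follows in \S\ref{subsec: proof}.


\subsection{The case $k=2$}
\label{subsec: k2}

\begin{lem}\label{lem: k2}
$X_2$ is irreducible and punctual, $i^*i=0$ at each of its points, and $M_2\cong\aaa^2\times\bF$.
\end{lem}

\begin{proof}
Here $\fp(V)$ consists of the scalars, so $X_2=\aaa^2\times Y$, where $Y$ is the scheme $ii^*=0$.
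Let $y,y'\in W$ be the images under $i^*$ of a symplectic basis of $V$.
They are coordinates on $\Hom(W,V)$, and the ideal $I$ of $Y$ is generated by $(y,y)$, $(y,y')$, $(y',y')$.
At a point of $Y$ the vectors $y,y'$ span an isotropic subspace of $\cc^3$, so they are multiples of one isotropic vector.
Since the isotropic cone is irreducible, so is $Y$.
Moreover $i$ has rank at most $1$, whence $i^*i=0$.

The first fundamental theorem for $\SL_2$ \cite{Weyl} says that the invariants of $\Hom(W,V)$ are generated by the $2\times2$ minors, that is, by the functions $p_w:=\det(y,y',w)$ for $w\in W$.
By reductivity they also generate $\cc[Y]^G$.
We have
	$$
	p_wp_{w'}=\det\begin{pmatrix}
	(y,y)&(y,y')&(y,w')\\
	(y',y)&(y',y')&(y',w')\\
	(w,y)&(w,y')&(w,w')
	\end{pmatrix}\in I,
	$$
because each term of the determinant meets the upper left $2\times2$ block.
On the other hand, the degree $2$ part of $I$ is the adjoint representation of $\SL_2$, so it contains no $p_w$ with $w\ne0$.
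Hence $Y\git G\cong\bF$.
\end{proof}


\subsection{Punctual components for $k\ge4$}
\label{subsec: punctual}

\begin{prop}\label{prop: punctual}
$X_k$ has no punctual component if $k>4$, and $X_4$ has exactly one.
The regular locus $P_4$ of this component is a nonempty saturated open subset of $X_4$, and the open subscheme $\pi(P_4)$ of $M_4$ is isomorphic to $\aaa^2\times\cN$.
\end{prop}

\begin{proof}
Let $Z=\aaa^2\times Z^c$ be a punctual component of $X_k$, where $k\ge4$.
As $Z$ is $\SL_2$-invariant, every combination $sB_1+tB_2$ has only one eigenvalue at each point of $Z$.

\smallskip
\textit{Step 1: $Z$ contains regular data.}
By Corollary \ref{cor: flat} and \eqref{eq: centre}, $Z^c$ has rank $k-2$.
If it has no regular point, we apply Lemma \ref{lem: reduction} to it.
Since $B_1,B_2$ are nilpotent on $Z^c$, we have $b_1=b_2=0$, and $\bar x$ is a centred family of rank $k-2$ in $X_{k-2}$.
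This contradicts Proposition \ref{prop: rank}.
So $P:=Z\cap X_k^\reg$ is nonempty.
It is a connected component of the smooth scheme $X_k^\reg$.

\smallskip
\textit{Step 2: every $x\in P^c$ satisfies}
	\begin{equation}\label{eq: vanishing}
	i^*(sB_1+tB_2)^mi=0\qquad(s,t\in\cc,\ m\ge1).
	\end{equation}
The quadratic form $\tr A^2-\frac1k(\tr A)^2$ vanishes on operators $A$ with one eigenvalue.
By polarization, the function $h:=\tr(B_1B_2)-\frac1k\tr B_1\tr B_2$ vanishes on $P$.
Its differential at $x\in P^c$ is $\omega((B_1,-B_2,0),\cdot)$, and it kills $T_xP=(\fg.x)^\perp$.
So $(B_1,-B_2,0)=\xi.x$ for some $\xi\in\fg$.
In particular $[\xi,B_1]=B_1$ and $\xi i=0$, and by adjunction $i^*\xi=0$.
Therefore
	$$
	m\,i^*B_1^mi=i^*[\xi,B_1^m]i=0.
	$$
Now \eqref{eq: vanishing} follows from the $\SL_2$-invariance of $P^c$.

\smallskip
\textit{Step 3: a regular datum satisfying \eqref{eq: vanishing} is determined up to $G$ by $\varphi:=i^*i$, and $\varphi\ne0$.}
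We claim that for every word $u$, the matrix $i^*ui$ is a polynomial in $\varphi$ without constant term, with coefficients depending only on $u$.
This is clear for the empty word, and we use induction on the length.
The equation $\mu=0$ gives
	$$
	i^*u'B_1B_2u''i-i^*u'B_2B_1u''i=-(i^*u'i)(i^*u''i).
	$$
So rearranging the letters of a nonempty word $u$ changes $i^*ui$ by a polynomial of the required kind.
The sum of these matrices over all distinct rearrangements is a coefficient of \eqref{eq: vanishing}, hence zero.
Averaging proves the claim.

As $B_1,B_2$ are self-adjoint, the claim shows that $\varphi$ determines all the pairings $(uv_a,u'v_b)$, and that they vanish if $\varphi=0$.
The vectors $uv_a$ span $V$, so $\varphi\ne0$.
By nondegeneracy, two spanning families of $V$ with the same pairings differ by an element of $G$.
For the families $(uv_a)$ of two data, this element matches the vectors $v_a$ and intertwines the operators $B_j$.
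So it carries one datum to the other.

\smallskip
\textit{Step 4: $k=4$, and $Z$ is unique.}
By Step 3, the nonempty fibres of $\varphi\colon P^c\to\fo(3)\setminus0$ are free $G$-orbits.
So the image has dimension $d_k-2-\dim G=k-2$.
Thus $k-2\le3$, and $k=4$ because $k$ is even.
The image is then $2$-dimensional and invariant under $\SO(3)\times\cc^*$.
A non-nilpotent element of $\fo(3)$ has a $3$-dimensional orbit under this group, so the image is $\cN$.
This holds for any punctual component of $X_4$.
By Step 3, any two of them share a regular datum, and hence coincide.

\smallskip
\textit{Step 5: the quotient.}
The set $P$ is $G$-invariant, open and closed in the saturated open set $X_4^\reg$, so it is saturated.
Since $P$ is smooth and irreducible, the open subscheme $\pi(P)$ of $M_4$ is an irreducible variety.
By Steps 3 and 4, the invariants $(\tr B_1,\tr B_2,i^*i)$ define a bijective morphism $\pi(P)\to\aaa^2\times\cN$.
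The target is smooth, so this is an isomorphism by Zariski's main theorem.

\smallskip
\textit{Step 6: existence.}
The generalized eigenspaces of a self-adjoint operator are mutually orthogonal, hence symplectic.
So at a non-punctual point of $X_4$, the operator $B_1$ splits $V$ into two orthogonal planes.
The diagonal blocks of the datum are points of $X_2$, and $i^*i$ is the sum of their contributions, which vanish by Lemma \ref{lem: k2}.
Thus $i^*i$ vanishes on every non-punctual component of $X_4$, and it suffices to find one datum with $i^*i\ne0$.

Write $V$ as an orthogonal sum $\langle e,f\rangle\oplus\langle e_1,e_2\rangle$ with $(e,f)=1$ and $(e_1,e_2)=\frac12$.
Put
	$$
	B_j:=e_j(f,\cdot)-f(e_j,\cdot)\in\fp(V),\qquad (v_1,v_2,v_3):=(e,\sqrt{-1}\,e,f).
	$$
Then $B_2B_1=-B_1B_2=\frac12f(f,\cdot)$ and $ii^*=f(f,\cdot)$, so $\mu=0$.
The matrix $i^*i$ has the entry $(v_1,v_3)=1$.
\end{proof}


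\subsection{Factorization}
\label{subsec: factorization}

We identify $S^k\cc$ with the space of monic polynomials of degree $k$.
Both $X_k$ and $M_k$ map to $S^k\cc$ by the characteristic polynomial of $B_1$.
Let $\eta=(\eta_1,\dots,\eta_r)$ be a partition of $k$ into positive even parts, and let $(S^\eta\cc)_0\subset\prod_lS^{\eta_l}\cc$ be the affine open set of pairwise coprime tuples $(f_1,\dots,f_r)$.
The multiplication map $(S^\eta\cc)_0\to S^k\cc$ is \'etale, its Jacobian being the product of the pairwise resultants up to sign.
For a scheme over $\prod_lS^{\eta_l}\cc$, the subscript $0$ denotes the preimage of $(S^\eta\cc)_0$.

Fix an orthogonal decomposition $V=\bigoplus_lV_l$ with $\dim V_l=\eta_l$, and put $H:=\prod_l\Sp(V_l)$.
Let $\Gamma$ be the group of permutations of the equal parts of $\eta$.

\begin{lem}\label{lem: factorization}
There are isomorphisms over $(S^\eta\cc)_0$, compatible with the quotient maps,
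	$$
	\begin{aligned}
	G\times^H\Big(\prod_lX_{\eta_l}\Big)_0&\cong X_k\times_{S^k\cc}(S^\eta\cc)_0,
	\\
	\Big(\prod_lM_{\eta_l}\Big)_0&\cong M_k\times_{S^k\cc}(S^\eta\cc)_0.
	\end{aligned}
	$$
The second one is $\Gamma$-equivariant, where $\Gamma$ acts trivially on $M_k$.
\end{lem}

\begin{proof}
Let $(B_1,B_2,i;f_1,\dots,f_r)$ be a point of $\widetilde X:=X_k\times_{S^k\cc}(S^\eta\cc)_0$ with values in a finitely generated $\cc$-algebra $R$.
The Cayley--Hamilton and Chinese remainder theorems give $V\otimes R=\bigoplus_l\Ker f_l(B_1)$.
This sum is orthogonal, since the projections are polynomials in $B_1$.
The characteristic polynomials of $B_1$ on the summands agree with the $f_l$ at closed points and have the same product.
As multiplication is \'etale, they are equal to the $f_l$.

Symplectic vector bundles are locally trivial, so $G/H$ is the scheme of orthogonal decompositions with ranks $\eta_l$.
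We have thus defined a $G$-equivariant morphism $\widetilde X\to G/H$.
Hence $\widetilde X=G\times^HF$, where the fibre $F$ is the scheme of data in which $B_1$ is block diagonal and its blocks $B_1^l$ have pairwise coprime characteristic polynomials.

For such $B_1$, the diagonal blocks of $\mu=0$ are the equations of the schemes $X_{\eta_l}$.
The blocks above the diagonal read
	$$
	B_1^lB_2^{lm}-B_2^{lm}B_1^m=-i_li_m^*\qquad(l<m),
	$$
and those below are equivalent to these by adjunction.
The left hand side is an invertible linear function of $B_2^{lm}$, because $B_1^l$ and $B_1^m$ have no common eigenvalue.
So these equations express the off-diagonal blocks of $B_2$ as regular functions of the other variables, and $F\cong(\prod_lX_{\eta_l})_0$.

This is the first isomorphism.
The second follows by taking $G$-invariants, which commutes with flat base change.
It is $\Gamma$-equivariant because summands $V_l$ of equal dimension can be permuted by elements of $G$.
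\end{proof}

Projecting to the first factors, we obtain \'etale morphisms
	$$
	\sigma_\eta\colon G\times^H\Big(\prod_lX_{\eta_l}\Big)_0\to X_k,
	\qquad
	\bar\sigma_\eta\colon\Big(\prod_lM_{\eta_l}\Big)_0\to M_k.
	$$


\subsection{Proof of Theorem \ref{th: main 2}}
\label{subsec: proof 2}

Let $P_2:=X_2$, let $P_4$ be as in Proposition \ref{prop: punctual}, and let $P_m:=\emptyset$ for $m>4$.
For $\eta=(4^{n_1},2^{n_2})$ we define
	$$
	U_\eta:=\sigma_\eta\Big(G\times^H\big(P_4^{n_1}\times P_2^{n_2}\big)_0\Big).
	$$
This set is open because $\sigma_\eta$ is \'etale, and nonempty because the factors can be translated independently.
It is irreducible because $G$, $P_4$ and $P_2$ are.

We prove (1).
By Lemma \ref{lem: k2} and Proposition \ref{prop: punctual}, the closed set of punctual data in $X_m\setminus P_m$ contains no irreducible component of $X_m$.
So it has dimension less than $d_m$.
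By Lemma \ref{lem: factorization}, every $x\in X_k$ is the image under $\sigma_\eta$ of a point whose blocks $x_l\in X_{\eta_l}$ are punctual, where $\eta$ lists the multiplicities of the eigenvalues of $B_1$.
If $x$ lies outside the open sets just defined, then $x_l\notin P_{\eta_l}$ for some $l$.
Such $x$ are therefore covered by finitely many sets of dimension less than
	$$
	\dim G-\dim H+\sum_ld_{\eta_l}=\dim G+k=d_k.
	$$
Since $X_k$ has pure dimension $d_k$, the union of the $U_\eta$ is dense.
On $U_\eta$ the multiplicities of the eigenvalues of $B_1$ are exactly the parts of $\eta$, so the sets $\pi(U_\eta)$ are pairwise disjoint.

We prove (2).
The set $\pi(U_\eta)$ is the image under $\bar\sigma_\eta$ of the open subscheme
	$$
	Q:=\big(\pi(P_4)^{n_1}\times M_2^{n_2}\big)_0\cong\big((\aaa^2\times\cN)^{n_1}\times(\aaa^2\times\bF)^{n_2}\big)_0.
	$$
The group $\Gamma=\mathfrak S_{n_1}\times\mathfrak S_{n_2}$ acts freely on $Q$, so $\bar\sigma_\eta$ induces an \'etale morphism $Q/\Gamma\to M_k$.
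By Lemma \ref{lem: factorization}, a point of $Q$ is determined by its image in $M_k$ and its tuple $(f_l)$.
Each $f_l$ has only one root, so the image in $M_k$ determines the tuple up to $\Gamma$.
Thus $Q/\Gamma\to M_k$ is injective on points.
Its diagonal is then a surjective open immersion, so it is an \'etale monomorphism, and hence an open immersion \cite[17.9.1]{EGA}.
Finally, $Q/\Gamma$ is a dense open subscheme of $S^{n_1}(\aaa^2\times\cN)\times S^{n_2}(\aaa^2\times\bF)$.
\qed


\subsection{Proof of Theorem \ref{th: main}}
\label{subsec: proof}

By Corollary \ref{cor: flat}, $X_k$ is a complete intersection of pure dimension $\frac{k^2+3k}2$.
By Theorem \ref{th: main 2} and the surjectivity of $\pi$, the irreducible components of $X_k$ and of $M_k$ are the closures of the sets $U_\eta$ and $\pi(U_\eta)$ respectively, and different $\eta$ give different components.
There are $\lfloor\frac k4\rfloor+1$ partitions $\eta=(4^{n_1},2^{n_2})$ of $k$.

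Since $\cN$ is a rational surface, $\pi(U_\eta)$ is birational to $S^{n_1}\aaa^4\times S^{n_2}(\aaa^2\times\bF)$.
This is the product in the theorem for $k'=2n_2$, and it has dimension $4n_1+2n_2=k$.

For $\eta=(2^{k/2})$, the \'etale morphism $\bar\sigma_\eta$ has the non-reduced source $((\aaa^2\times\bF)^{k/2})_0$.
Hence $M_k$ is not reduced.
Neither is $X_k$, because $\cc[M_k]$ is a subring of $\cc[X_k]$.
\qed


\end{document}
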